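\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Holding the coexistence of structural phases in nanoparticles beyond its thermodynamic stability limit with optical excitation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show, within the capillary model of surface melting, that steady light can hold a nanoparticle in core--shell states that are unstable at fixed temperature. We determine which states can be held, and the least absorbed power required, optimized over all passive linear optical environments. For any two optically distinct absorbing phases, one fixed resonator makes the phase fraction a continuous and reversible function of intensity across the stability limit, with no critical slowing down. Stability survives thermal coupling between any number of unequal particles. For illustrative parameters modeled on a 50~nm gallium particle, the controllable fraction rises from 36\% to 90\% of the volume at about 3~$\mu$W of absorbed power.
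\end{abstract}

\maketitle

We show that light can \emph{create} a stable coexistence of phases in a nanoparticle where thermodynamics provides none, and we find the exact power threshold for doing so. MacDonald \emph{et al.}~\cite{MacDonald} observed that weak excitation reversibly shifts the balance between a core and a shell of different phases in gallium nanoparticles. The effect was later resolved in single particles and used as a memory~\cite{Soares}. It has two limitations as a means of continuous control. The response slows critically as the transition is approached~\cite{MacDonald}. Also, capillary theory allows only a thin shell to be stable at fixed temperature, and beyond that thickness the core collapses~\cite{Kofman}. Thicker shells can be stabilized by an epitaxial support~\cite{Losurdo} or by thermal isolation~\cite{Hendy,Pruss}, but neither lets a steady beam set the phase fraction. Our aim is to remove both limitations.

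The mechanism we use, a fall in absorption as the new phase grows, is known. It produces solid--liquid lamellae in irradiated silicon films~\cite{Silicon}, it has been proposed for self-regulating VO$_2$-coated particles~\cite{Cortie}, and it has been noted for vapor shells around gold~\cite{Jollans}. Its electrical analog speeds up transition-edge sensors~\cite{Irwin}, while feedback of the opposite sign causes runaway~\cite{Kabat}. To our knowledge the sharp power threshold (\ref{Pmin}), the resonator (\ref{sigma}) with its range of reversible control, and the film criterion (\ref{film}) are new. All our results are theoretical.

We consider a sphere of radius $R$ with a core of radius $r$ in phase 1 and a shell in the high-temperature phase 2. The volume fractions are $f=(r/R)^3$ and $x=1-f$. The particle has a uniform temperature $T_m+\theta$, where $T_m$ is the bulk transition temperature, and a thermal conductance $G$ to a bath at $T_m-B$. Its volume, heat capacity $C$ and latent heat $L$ ($L_v$ per unit volume) are constants, as are the permittivities $\varepsilon_{1,2}$, with $\im\varepsilon_{1,2}>0$. The optical field follows the structure instantly and acts through the absorbed power $P=I\sigma$, where $I$ is the source intensity. Each point of the interface moves into the core with normal speed
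\begin{equation}
\mu\left\{\theta+(T_m/L_v)\,[\gamma\mathcal H+\Pi(r)]\right\}.
\label{speed}
\end{equation}
Here $\mu$ is a mobility, $\gamma$ the interfacial tension and $\mathcal H$ the sum of the principal curvatures. The disjoining pressure $\Pi$, evaluated at the point's distance from the center, describes wetting of the surface by phase 2. We assume that $r^2d\Pi/dr$ increases strictly from zero to a value above $2\gamma$ as $r$ goes from 0 to $R$. For a concentric core,
\begin{align}
\eta\dot x&=\theta-\theta_e(x),\label{kin}\\
C\dot\theta+L\dot x&=I\sigma(x)-G(\theta+B),\label{heat}
\end{align}
where $\eta=R/(3\mu f^{2/3})$ and $\theta_e=-(T_m/L_v)(2\gamma/r+\Pi)$. With a prime denoting $d/dx$, the slope of the coexistence curve is
\begin{equation}
m\equiv\theta_e'=-\frac{a}{3f^{4/3}}\left(1-\frac{r^2}{2\gamma}\frac{d\Pi}{dr}\right),
\quad a=\frac{2\gamma T_m}{L_vR}.
\label{m}
\end{equation}
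It changes sign once, at the thermodynamic stability limit $x_c$. For $x>x_c$ it is negative, and both $|m|$ and $f^{4/3}|m|$ increase with $x$.

Let $p=-I\sigma'$ be the strength of the optical feedback. \emph{All small perturbations of a steady state, spherical or not, decay exponentially if and only if}
\begin{equation}
p+Gm>0\quad\text{and}\quad L+Cm+G\eta>0.
\label{crit}
\end{equation}
Indeed, by (\ref{kin}) and (\ref{heat}), spherical perturbations proportional to $e^{\lambda t}$ obey
\begin{equation}
C\eta\lambda^2+(L+Cm+G\eta)\lambda+(p+Gm)=0,
\label{char}
\end{equation}
and both roots have $\re\lambda<0$ exactly when (\ref{crit}) holds. A deformation by a spherical harmonic of degree $l\ge1$ leaves $x$ unchanged to first order and is not driven by the uniform temperature. By (\ref{speed}) it decays at the rate
\[
\frac{\mu T_m}{L_v}\left[\frac{\gamma(l-1)(l+2)}{r^2}+\frac{d\Pi}{dr}\right]>0 .
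\]
It may alter the absorption, but this only adds a decaying source to (\ref{heat}), which proves the statement.

Without feedback, a root of (\ref{char}) vanishes at $x_c$, so the relaxation time diverges there and all thicker shells are unstable. The second condition in (\ref{crit}) does not involve the light, so no steady illumination can hold a state that violates it. Every other state can be held, given enough feedback.

The available feedback is limited by the particle itself. Expand the tangential electric and magnetic fields on its surface in multipoles, with amplitudes $E_n$ and $H_n$ normalized so that the inward power is $\frac12\re\sum E_n^*H_n$. For a concentric particle of any size $H_n=Y_n(x)E_n$, where the Mie surface admittances have $g_n=\re Y_n>0$. Consider a state with $x>x_c$ that meets the second condition in (\ref{crit}). \emph{There is a passive linear environment, and an illumination at the given frequency, that holds this state with absorbed power $P$ if and only if}
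\begin{equation}
P>P_{\min}=\frac{G|m|}{\kappa},\qquad
\kappa=\sup_n\frac{|Y_n'|}{\re Y_n}.
\label{Pmin}
\end{equation}
It is understood that the bath can be set to the matching value $B=P/G-\theta_e$. The quantity $|dY|/\re Y$ is the hyperbolic line element known to limit the response of switches and modulators~\cite{Kawakami,Nadarloo}. We need the corresponding bound for the power absorbed in the particle, and derive it directly.

Differentiate the fields with respect to $x$ at fixed sources. Outside the particle the differentiated field has no source, so by passivity it cannot carry power inward:
\[
\re\sum_nE_n'^*\,(Y_nE_n'+Y_n'E_n)\le0 .
\]
Put $v_n=\sqrt{g_n}E_n$, $u_n=\sqrt{g_n}E_n'$ and $K=\mathrm{diag}(Y_n'/g_n)$. The inequality becomes $\|u\|^2+\re\langle u,Kv\rangle\le0$, which is the same as $\|2u+Kv\|\le\|Kv\|$. Since $2P=\sum g_n|E_n|^2=\|v\|^2$,
\[
2|p|=|\re\langle v,2u+Kv\rangle|\le\kappa\|v\|^2=2\kappa P .
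\]
With (\ref{crit}) this proves that (\ref{Pmin}) is necessary.

For sufficiency, enclose the particle in a concentric lossless mirror and drive a single multipole with a current sheet. The exterior then imposes $H_n=J-iXE_n$, where $J$ is fixed by the source. The real parameter $X$ takes every value, including infinity, as the mirror radius is varied. Hence $P\propto g_n/|Y_n+iX|^2$, and
\begin{equation}
\frac pP=\re\left[\frac{Y_n'}{g_n}\left(\frac{2g_n}{Y_n+iX}-1\right)\right].
\end{equation}
The factor in parentheses runs over the whole unit circle as $X$ varies, so some $X$ gives $p/P=|Y_n'|/g_n$. If $P>P_{\min}$, we can choose $n$ with $|Y_n'|/g_n>G|m|/P$, and (\ref{crit}) is satisfied. It does not matter which phase is the more absorbing in bulk.

This construction tunes the resonator to one state. For control by intensity alone, a single setting must serve the whole range. We now construct such a setting for a quasistatic particle driven in its electric dipole mode. Here $Y$ is a positive multiple of $-i\varepsilon(f)$, where $\varepsilon(f)$ is the equivalent permittivity of a coated sphere~\cite{Bohren}:
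\[
\varepsilon(f)=\varepsilon_2\frac{1+2f\chi}{1-f\chi},\qquad
\chi=\frac{\varepsilon_1-\varepsilon_2}{\varepsilon_1+2\varepsilon_2}\ne0 .
\]
The resonator gives $\sigma\propto\im\varepsilon/|\varepsilon-z|^2$, with any real $z$ that we choose. The function
\[
N(f)=|1-f\chi|^2\,\im\varepsilon=\im[\varepsilon_2(1+2f\chi)(1-f\chi^*)]
\]
is a quadratic with leading coefficient $-2|\chi|^2\im\varepsilon_2<0$. It is positive at $f=0$ and $f=1$, so its roots satisfy $f_-<0$ and $f_+>1$. Choose $z=\varepsilon(f_+)$, which is real because $N(f_+)=0$. Then
\[
\varepsilon(f)-z=\frac{3\varepsilon_2\chi\,(f-f_+)}{(1-f\chi)(1-f_+\chi)},
\]
so $\sigma\propto N/(f-f_+)^2$. (If $f_+\chi=1$, the choice $z=\infty$ gives the same result.) Therefore
\begin{equation}
\sigma\propto\frac{f-f_-}{f_+-f},\qquad
s\equiv\frac pP=\frac1{f-f_-}+\frac1{f_+-f}.
\label{sigma}
\end{equation}
For every pair of phases, $\sigma$ is thus convex, $s$ is positive, and $fs$ increases with $f$. Both $s$ and the optimal dipole value $|\varepsilon'|/\im\varepsilon=3|\varepsilon_2\chi|/N$ are proportional to $1/N$, so the fixed resonator achieves the same fraction of that optimum at every $x$.

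Choose a target $x_0>x_c$ with $C|m(x_0)|<L$, and a bath temperature such that
\begin{equation}
\frac{|m(x_0)|}{s(x_0)}-\theta_e(x_0)<B<-\theta_e(0).
\label{bath}
\end{equation}
The upper limit only ensures that a thin shell $x_d<x_c$, with $\theta_e(x_d)=-B$, exists in the dark. The intensity that makes $x$ a steady state is
\[
I(x)=G[B+\theta_e(x)]/\sigma(x),
\]
and we write $I_0=I(x_0)$ and $P_0=I_0\sigma(x_0)$. \emph{Each intensity from $0$ to $I_0$ gives exactly one steady state in $[x_d,x_0]$. This state is stable, it moves continuously from $x_d$ to $x_0$ as the intensity rises, and the relaxation time of $x$ is bounded throughout.}

To prove this, note that $\sigma I'(x)=p+Gm$. On $[x_d,x_c]$ both terms are nonnegative and they do not vanish together. On $[x_c,x_0]$ the steady power $P=G(B+\theta_e)$ and the product $f^{4/3}s$ decrease with $x$, while $f^{4/3}|m|$ increases. Hence
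\[
f^{4/3}(p+Gm)\ge f_0^{4/3}\,[P_0s(x_0)-G|m(x_0)|]>0,
\]
where $f_0=1-x_0$ and the last step is (\ref{bath}). Thus $I(x)$ is strictly increasing. Also $L+Cm\ge L-C|m(x_0)|>0$, so (\ref{crit}) holds on the whole interval. Treating real and complex roots of (\ref{char}) in turn gives, for the longest relaxation time,
\begin{equation}
\tau\le\max\left\{\frac{L+Cm+G\eta}{p+Gm},\ \frac{2C\eta}{L+Cm+G\eta}\right\}.
\label{tau}
\end{equation}
This is bounded on $[x_d,x_0]$, and in particular at $x_c$.

Reversibility does not require slow or small changes of intensity. Suppose in addition that
\begin{equation}
P_0\,[\sigma(0)/\sigma(x_0)-1]\le GLx_0/C .
\label{fast}
\end{equation}
\emph{Then a concentric particle that starts in any of these steady states keeps $x_d\le x\le x_0$ under every waveform $0\le I(t)\le I_0$. Once the intensity is held constant, it converges to the steady state for that intensity, whatever its history.}

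For the proof, use the enthalpy $h=C\theta+Lx$ in place of $\theta$. Let $h_d<h_0$ be its steady values at $x_d$ and $x_0$, and consider the rectangle $[x_d,x_0]\times[h_d,h_0]$. On the side $x=x_d$ we have $\theta\ge\theta_e(x_d)$, so $\dot x\ge0$. On $x=x_0$ we have $\theta\le\theta_e(x_0)$, so $\dot x\le0$. On $h=h_d$ we have $\theta\le-B$, so $\dot h\ge0$. On $h=h_0$,
\[
\dot h\le I_0[\sigma(x)-\sigma(x_0)]-GL(x_0-x)/C .
\]
The right side is convex in $x$, zero at $x_0$, and nonpositive at $x=0$ by (\ref{fast}), so $\dot h\le0$. No trajectory can therefore leave the rectangle. At constant $I$,
\[
\partial_x(\eta\dot x)+\partial_h(\eta\dot h)=-(L+Cm+G\eta)/C<0,
\]
so Dulac's criterion excludes periodic orbits. By the Poincar\'e--Bendixson theorem~\cite{Perko}, every limit set then contains a steady state. There is only one, and it is asymptotically stable, so the trajectory converges to it.

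A film poses a further problem. Particles exchange heat through the substrate, so one core can grow while another melts. This ripening destabilizes a collection of cores even in a thermally isolated sample~\cite{Pruss}. We show that feedback within each particle suppresses it, and here we can drop spherical symmetry.

Describe each particle by any finite set of structural coordinates $q$ that relax down the gradient of its free energy. Near a steady state,
\begin{equation}
\Gamma\,\delta\dot q+A\,\delta q=b\,\delta\theta,\qquad \delta x=b\cdot\delta q,
\label{q}
\end{equation}
where $\Gamma$ is a symmetric positive definite friction matrix and $A$ is the Hessian of the free energy in units of $L/T_m$. We assume that the structure is stable at fixed phase fraction, meaning that $A$ is positive definite on $b\cdot\delta q=0$. The slope $m$ is then the minimum of $\delta q\cdot A\,\delta q$ at $\delta x=1$. We also assume that each particle's absorption responds only to its own phase fraction, $\delta P=-p\,\delta x$. Now let $G$ be the conductance of the contact between particle and substrate. The substrate is any finite connected body obeying the heat equation, with part of its boundary held at the bath temperature and its remaining free surface insulated.

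Put $\rho=C\max(0,-m)/L$. \emph{A steady state of a film of any number of unequal particles has no growing or neutral mode if each particle satisfies $\rho<1$ and}
\begin{equation}
p>\frac{GL}{C}\,\phi(\rho),\quad
\phi=\begin{cases}\rho,&\rho\le\frac12,\\[2pt] 1/[4(1-\rho)],&\rho>\frac12.\end{cases}
\label{film}
\end{equation}
For $0<\rho\le\frac12$ this is just $p>G|m|$. In that range it cannot be weakened, since by (\ref{crit}) it is necessary on a perfectly conducting substrate.

The proof uses the passivity method of network theory~\cite{Desoer}. Suppose a mode has $\re\lambda\ge0$. The matrix $\lambda\Gamma+A$ has positive definite Hermitian part on $b\cdot\delta q=0$. Equation (\ref{q}) therefore determines $\delta q$ and $\delta\theta=w(\lambda)\delta x$ from $\delta x$, with $w$ analytic in the closed right half-plane. Taking $\delta x=1$ and multiplying (\ref{q}) by $\delta q^\dagger$ gives $w=\lambda\,\delta q^\dagger\Gamma\delta q+\delta q^\dagger A\,\delta q$. Hence $\re w\ge m$ and $\im\lambda\,\im w\ge0$. The perturbation of the heat flow out of the particle is
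\[
Q=-D\,\delta x,\qquad D=C\lambda w+L\lambda+p .
\]
The function $D$ has no zero in the half-plane, because $D(0)=p>0$ and $\re(D/\lambda)\ge L(1-\rho)>0$. Thus $\delta\theta=-\zeta Q$, with $\zeta=w/D$ analytic. Moreover $\zeta\to0$ at infinity, since $C\lambda\zeta=1-(L+p/\lambda)/(D/\lambda)$ is bounded there.

On the axis $\lambda=i\omega$, put $y=C\omega\,\im w/p\ge0$. Then $\re D=p(1-y)$ and
\[
-\re\zeta=-\frac{p\,\re w+L\omega\,\im w}{|D|^2}\le\frac{Lp\,(\rho-y)}{C|D|^2}.
\]
For $y\ge\rho$ this is nonpositive. For $y<\rho$ it is at most $L(\rho-y)/[Cp(1-y)^2]$. That expression is largest at $y=\max(0,2\rho-1)$, where it equals $L\phi(\rho)/(Cp)<1/G$. By the minimum principle for harmonic functions, $\re\zeta+1/G>0$ throughout the half-plane.

Let $\vartheta$ be the temperature perturbation of the substrate, $k_s$ its conductivity and $c_s$ its heat capacity per unit volume. On contact $i$ the flux into the substrate is $j=\Lambda(\delta\theta_i-\vartheta)$, where $\int\Lambda\,dS=G_i$ and $\int j\,dS=Q_i$. Multiplying the heat equation by $\vartheta^*$ and integrating by parts gives
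\[
\sum_i\Big(\delta\theta_i^*Q_i-\int_i\frac{|j|^2}{\Lambda}dS\Big)
=\int(\lambda c_s|\vartheta|^2+k_s|\nabla\vartheta|^2)\,dV .
\]
Each surface integral is at least $|Q_i|^2/G_i$, by the Cauchy--Schwarz inequality. Taking real parts,
\[
\sum_i\left(\re\zeta_i+1/G_i\right)|Q_i|^2+\int k_s|\nabla\vartheta|^2dV\le0 .
\]
So $\vartheta$ and every $Q_i$ vanish, and with them every $\delta x_i$, $\delta q_i$ and $\delta\theta_i$. No such mode exists.

To indicate magnitudes we take round values modeled on the melting of $\beta$-gallium: $R=25$~nm, $T_m=257$~K, $L_v=2.4\times10^8$~J\,m$^{-3}$, $L/C=100$~K, $\gamma=0.04$~J\,m$^{-2}$ and $G=50$~nW\,K$^{-1}$. We use $\Pi=(\gamma/\xi)e^{-(R-r)/\xi}$ with $\xi=0.5$~nm. These are illustrative choices, not fitted values. They give $a=3.4$~K, and without feedback the core collapses at 253~K, when the shell is 3.4~nm thick and $x_c=0.36$. For the optical constants we suppose two weakly damped Drude metals with the same plasma frequency, the liquid having twice the damping of the solid. Then $f_+\to2$ and $f_-\to-\infty$, so $\sigma\propto1/(1+x)$ and $s=1/(1+x)$, which is the dipole optimum at every $x$. Physically, melting broadens the resonance and so lowers the absorption at its center.

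For $x_0=0.9$ we have $\theta_e=-7.4$~K and $|m|=24.6$~K. The threshold for dipole pumping is 2.3~$\mu$W, and (\ref{bath}) is met for $B$ between about 54 and 89~K. With $B=70$~K we find $P_0=3.1$~$\mu$W, and (\ref{fast}) holds. Between $x_c$ and $x_0$, $(p+Gm)/G\ge8.3$~K. Since $L/G=0.31$~$\mu$s\,K, Eq.~(\ref{tau}) gives $\tau<40$~ns over this range when heat flow limits the response ($\eta\to0$). A slow interface lengthens this time but does not make it diverge. The resonator need not be closed. If input coupling adds a damping $\nu$ times that due to the solid particle, the absorbed fraction is $4\nu(1+x)/(1+x+\nu)^2$. For $\nu=0.2$ the threshold at $x_0$ rises to 2.9~$\mu$W, and a third of the incident power is absorbed. These powers are about a hundred times the 22~nW per particle used in Ref.~\cite{MacDonald}, and they fall in proportion to $G$.

The model has definite limits. It is purely photothermal, so it does not address the non-thermal contribution suggested in Ref.~\cite{MacDonald}, and we make no claim about the exponents measured there. It avoids hysteresis by preserving the core, and does not help to nucleate a core that has been lost. It neglects fluctuations and temperature gradients inside the particle, both of which can displace a small, weakly centered core. Stability against nonspherical perturbations and in films has been established at the linear level only. Finally, (\ref{film}) neglects optical coupling between particles, which may be significant in dense films.

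In conclusion, optical control of phase coexistence need not end where the core becomes thermodynamically unstable. Above an absorbed power $G|m|/\kappa$, which no passive optical design can lower, light can hold the core in place. One fixed resonator then gives continuous and reversible control across the former stability limit, under arbitrarily fast modulation and without critical slowing down. A single particle could thus serve as an analog optical element, and a critical nucleus, which is normally transient, could be studied in a steady state.

\end{document}
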